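\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Resurgence formula for the incomplete gamma function]{A short proof of the resurgence formula\\ for the incomplete gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nemes's exact formula for the remainder in the large-$a$ expansion of the incomplete gamma function $\Gamma(-a,\lambda a)$, for every $\lambda>0$ and in the whole of the original sector. The formula follows from Euler's integral for the gamma function by Fourier inversion and a rotation of the contour. The proof uses no saddle points or steepest descent paths, and small values of $\lambda$ need no separate treatment.
\end{abstract}
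\maketitle

\section{Introduction and main results}

For fixed $\lambda>0$ and $z=\lambda a$, the incomplete gamma function has the classical expansion
\begin{equation}\label{expansion}
\Gamma(-a,z)\sim z^{-a}e^{-z}\sum_{n=0}^{\infty}\frac{a^n b_n(-\lambda)}{(z+a)^{2n+1}}
\end{equation}
as $a\to+\infty$, where the polynomials $b_n$ are generated by
\begin{equation}\label{recurrence}
b_0(x)=1,\qquad b_{n+1}(x)=x(1-x)b_n'(x)+(2n+1)x\,b_n(x)
\end{equation}
(see \cite[\S8.11(iii)]{NIST}). Gautschi \cite{Gautschi} bounded the error of \eqref{expansion} for positive $a$. Dingle \cite[pp.~162, 463]{Dingle} found, by formal arguments, the behaviour of the late coefficients and a re-expansion of the remainder. Nemes \cite{Nemes2}, continuing \cite{Nemes1}, made Dingle's results rigorous by means of an exact expression for the remainder. The purpose of this paper is to prove that expression in a simpler way.

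Throughout, powers and logarithms take their principal values. We define $\chi>0$ and $0<\omega<\pi$ by
\[
\chi e^{i\omega}=\lambda+\log\lambda+1+\pi i,
\]
and we denote the scaled gamma function by
\[
\Gamma^\ast(s)=\frac{\Gamma(s)}{\sqrt{2\pi}\,s^{s-\frac12}e^{-s}},\qquad |\arg s|<\pi .
\]
The resurgence formula \cite[Theorem 1.1]{Nemes2} reads as follows.

\begin{theorem}[Nemes]\label{thm1}
Suppose that $\lambda>0$, $z=\lambda a$ and $|\arg a|<\pi-\omega$. For every integer $N\ge1$,
\begin{equation}\label{main}
\Gamma(-a,z)=z^{-a}e^{-z}\left(\sum_{n=0}^{N-1}\frac{a^n b_n(-\lambda)}{(z+a)^{2n+1}}+R_N(a,\lambda)\right),
\end{equation}
where
\begin{equation}\label{remainder}
\begin{split}
R_N(a,\lambda)=\frac{(-1)^N a^N(\lambda+1)^{2N+1}}{(z+a)^{2N+1}}\Biggl(&\frac{e^{(N+\frac12)\omega i}}{\sqrt{2\pi}\,i}\int_0^{+\infty}\frac{t^{N-\frac12}e^{-\chi t}}{1+te^{i\omega}/a}\Gamma^\ast(te^{i\omega})\,dt\\
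&-\frac{e^{-(N+\frac12)\omega i}}{\sqrt{2\pi}\,i}\int_0^{+\infty}\frac{t^{N-\frac12}e^{-\chi t}}{1+te^{-i\omega}/a}\Gamma^\ast(te^{-i\omega})\,dt\Biggr).
\end{split}
\end{equation}
The coefficients satisfy
\begin{equation}\label{coeff1}
b_n(-\lambda)=(\lambda+1)^n\left[\frac{d^n}{du^n}\left(\frac{(\lambda+1)u}{\lambda e^u+u-\lambda}\right)^{n+1}\right]_{u=0}
\end{equation}
for $n\ge0$, and for $n\ge1$ they also satisfy
\begin{equation}\label{coeff2}
\begin{split}
b_n(-\lambda)=(-1)^n\frac{(\lambda+1)^{2n+1}}{\sqrt{2\pi}\,i}\int_0^{+\infty}&t^{n-\frac12}e^{-\chi t}\\
&\times\left(e^{(n+\frac12)\omega i}\Gamma^\ast(te^{i\omega})-e^{-(n+\frac12)\omega i}\Gamma^\ast(te^{-i\omega})\right)dt .
\end{split}
\end{equation}
\end{theorem}

The only earlier proof that we know of is the one in \cite{Nemes2}. It uses Howls's version of the method of steepest descents \cite{Howls}, in which one must determine the saddles adjacent to the endpoint of integration and deform a contour onto the steepest paths through them. The geometry changes at $\lambda=W(e^{-1})$, where $W$ is the principal branch of the Lambert function. From this value upwards there are two adjacent saddles, whose contributions are evaluated by a result of Boyd \cite{Boyd}. Below it there are infinitely many, and their contributions have to be evaluated and then summed.

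Our proof rests on one observation. The function $z^ae^z\Gamma(-a,z)$ is the Laplace transform of a function $h$ that is naturally defined on the \emph{whole} real line, and the two-sided Laplace transform of $1-h$ is Euler's integral for the gamma function. Inverting the second transform and inserting the result into the first gives the theorem. The value $\lambda=W(e^{-1})$, at which $\omega=\frac\pi2$, then only decides whether two rays are turned to the left or to the right.

The infinite series that the original proof passes through is the second main result of Nemes's paper \cite[Theorem 1.2]{Nemes2}. We do not need it for Theorem \ref{thm1}, but we recover it afterwards.

\begin{theorem}[Nemes]\label{thm2}
Suppose that $0<\lambda<W(e^{-1})$. For $k\ge0$, define $\chi_k>0$ and $0<\omega_k<\pi$ by $\chi_ke^{i\omega_k}=\lambda+\log\lambda+1+(2k+1)\pi i$. If $N\ge1$ and $|\arg a|<\pi-\omega$, then
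\[
R_N(a,\lambda)=\frac{(-1)^Na^N(\lambda+1)^{2N+1}}{(z+a)^{2N+1}}\left(S_+-S_-\right),
\]
where
\[
S_\pm=\sum_{k=0}^\infty\frac{e^{\pm(N+\frac12)\omega_ki}}{\sqrt{2\pi}\,i}\int_0^{+\infty}\frac{t^{N-\frac12}e^{-\chi_kt}}{1+te^{\pm i\omega_k}/a}\,\frac{dt}{\Gamma^\ast\left(te^{\pm i(\omega_k-\pi)}\right)} .
\]
\end{theorem}

Several of our ingredients have appeared before. The Laplace integral \eqref{laplace} and the residue computation \eqref{lagrange} are as in \cite{Nemes2}. Formula \eqref{derivatives} is in substance Gautschi's recurrence \cite{Gautschi}; it is also the known formula for the derivatives of $W(e^\tau)$ \cite{Corless}. The integral \eqref{twosided} is equivalent to the known Mellin transform
\[
\int_0^{+\infty}v^{s-1}W(v)\,dv=\frac{(-s)^{-s}\Gamma(s)}{s},\qquad -1<\Re s<0 ;
\]
see \cite{Vojta} for related transform pairs. A similar substitution in Euler's integral is used by Sauzin \cite{Sauzin} to study the resurgence of $\Gamma^\ast$ itself. What we add is the derivation of Theorem \ref{thm1} by inverting \eqref{twosided}.

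Section \ref{section2} contains the whole proof of Theorem \ref{thm1}, including the formulas just mentioned. Theorem \ref{thm2} is deduced in Section \ref{section3}.

\section{Proof of the resurgence formula}\label{section2}

Besides Cauchy's theorem, we use three textbook facts. The first is Euler's integral $\int_0^{+\infty}x^{\nu-1}e^{-px}\,dx=\Gamma(\nu)p^{-\nu}$ for $\Re\nu>0$ and $\Re p>0$ \cite[5.9.1]{NIST}. The second is Stirling's formula: $\Gamma^\ast(s)\to1$ as $s\to\infty$ in $|\arg s|\le\pi-\delta$, for any $\delta>0$ \cite[5.11.3]{NIST}. The third is that Fourier's inversion formula holds at every point for a continuous integrable function whose transform is integrable \cite[Theorem 9.11]{Rudin}.

The function $f(u)=\lambda e^u+u-\lambda$ maps $\mathbb R$ onto $\mathbb R$, with $f'>0$ and $f(0)=0$. Let $u(\tau)$ be its inverse, and put $h(\tau)=u'(\tau)$ and $x=\lambda e^{u(\tau)}$. As $\tau$ runs over $\mathbb R$, the variable $x$ increases from $0$ to $+\infty$, and
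\begin{equation}\label{variables}
\tau=x+\log(x/\lambda)-\lambda,\qquad h(\tau)=\frac1{1+x},\qquad \frac{dx}{d\tau}=\frac{x}{1+x}=1-h(\tau).
\end{equation}
For $a>0$, the substitution $v=ze^u$ in $\Gamma(-a,z)=\int_z^{+\infty}v^{-a-1}e^{-v}\,dv$ gives
\begin{equation}\label{laplace}
z^ae^z\,\Gamma(-a,z)=\int_0^{+\infty}e^{-af(u)}\,du=\int_0^{+\infty}e^{-a\tau}h(\tau)\,d\tau .
\end{equation}

The coefficients are the derivatives of $h$ at the origin, up to a factor. Indeed, \eqref{variables} and \eqref{recurrence} show by induction that $h^{(n)}(\tau)=b_n(-x)/(1+x)^{2n+1}$. Since $x=\lambda$ when $\tau=0$,
\begin{equation}\label{derivatives}
h^{(n)}(0)=\frac{b_n(-\lambda)}{(\lambda+1)^{2n+1}} .
\end{equation}
As $f$ is conformal near $0$, we may also substitute $\tau=f(u)$ in Cauchy's formula on a small loop about the origin:
\begin{equation}\label{lagrange}
h^{(n)}(0)=\frac{n!}{2\pi i}\oint\frac{h(\tau)}{\tau^{n+1}}\,d\tau=\frac{n!}{2\pi i}\oint\frac{du}{f(u)^{n+1}}=\left[\frac{d^n}{du^n}\left(\frac{u}{f(u)}\right)^{n+1}\right]_{u=0}.
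\end{equation}
These two formulas prove \eqref{coeff1}.

We come to the main step. Define
\[
G(s)=\Gamma(s)(-\lambda s)^{-s}e^{-\lambda s},\qquad s\in\mathbb C\setminus[0,+\infty).
\]
This function is analytic apart from poles at $-1,-2,\dots$, and $sG(s)$ is bounded near $0$. For $-1<\Re s<0$, \eqref{variables} and Euler's integral give
\begin{equation}\label{twosided}
\int_{-\infty}^{+\infty}e^{s\tau}\bigl(1-h(\tau)\bigr)\,d\tau=\lambda^{-s}e^{-\lambda s}\int_0^{+\infty}x^se^{sx}\,dx=\lambda^{-s}e^{-\lambda s}\frac{\Gamma(s+1)}{(-s)^{s+1}}=-G(s),
\end{equation}
and the integrals converge absolutely.

To invert \eqref{twosided} we need the size of $G$. If $\pm\Im s>0$, then $(-s)^{-s}=s^{-s}e^{\pm\pi is}$, and therefore
\begin{equation}\label{kernel}
G(s)=\sqrt{2\pi}\,s^{-\frac12}\,\Gamma^\ast(s)\exp\left(-\chi se^{\mp i\omega}\right).
\end{equation}
Let $D$ be the union of the strip $-\frac12\le\Re s\le0$ and the two closed sectors in which $\pm\arg s$ lies between $\frac\pi2$ and $\omega$. Recall that $\chi\sin\omega=\pi$. In the strip, the exponential in \eqref{kernel} has modulus $\exp(-\chi\cos\omega\,\Re s-\pi|\Im s|)$. In the sectors, $|\arg s\mp\omega|\le|\frac\pi2-\omega|$, so its modulus is at most $e^{-\chi|s|\sin\omega}=e^{-\pi|s|}$. By Stirling's formula,
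\begin{equation}\label{decay}
G(s)=\mathcal O\bigl(e^{-\pi|s|}\bigr)\quad\text{as } s\to\infty \text{ in } D .
\end{equation}

Let $\mathscr L$ be the line $\Re s=-\frac12$, directed upwards. By \eqref{twosided} and \eqref{decay}, Fourier inversion applies to $e^{-\tau/2}(1-h(\tau))$ and yields
\begin{equation}\label{inversion}
h(\tau)=1+\frac1{2\pi i}\int_{\mathscr L}G(s)e^{-s\tau}\,ds,\qquad \tau\in\mathbb R .
\end{equation}
The bound \eqref{decay} also allows differentiation under the integral sign, so that
\begin{equation}\label{moments}
h^{(n)}(0)=\frac1{2\pi i}\int_{\mathscr L}(-s)^nG(s)\,ds,\qquad n\ge1 .
\end{equation}
Now take $a>\frac12$ and insert \eqref{inversion} into \eqref{laplace}. The double integral converges absolutely, and we obtain
\[
z^ae^z\,\Gamma(-a,z)=\frac1a+\frac1{2\pi ia}\int_{\mathscr L}\frac{G(s)}{1+s/a}\,ds .
\]
We expand $(1+s/a)^{-1}=\sum_{n=0}^{N-1}(-s/a)^n+(-s/a)^N(1+s/a)^{-1}$, and evaluate the terms by \eqref{inversion} for $n=0$ and by \eqref{moments} for $n\ge1$. The result is
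\begin{equation}\label{truncated}
z^ae^z\,\Gamma(-a,z)=\sum_{n=0}^{N-1}\frac{h^{(n)}(0)}{a^{n+1}}+\frac1{2\pi i\,a^{N+1}}\int_{\mathscr L}\frac{(-s)^NG(s)}{1+s/a}\,ds .
\end{equation}

It remains to move the contour. Since $n,N\ge1$ and $a>\frac12$, the integrands in \eqref{moments} and \eqref{truncated} are analytic on $D\setminus\{0\}$ and bounded near $0$, and by \eqref{decay} they decay exponentially in $D$. We may therefore shift $\mathscr L$ to the imaginary axis and then turn its two halves onto the rays $s=te^{\pm i\omega}$, $t>0$. On these rays, \eqref{kernel} becomes
\begin{equation}\label{rays}
\frac1{2\pi i}(-s)^nG(s)\,ds=(-1)^n\frac{e^{\pm(n+\frac12)\omega i}}{\sqrt{2\pi}\,i}\,t^{n-\frac12}e^{-\chi t}\,\Gamma^\ast(te^{\pm i\omega})\,dt ,
\end{equation}
and the lower ray is traversed towards the origin. In view of \eqref{derivatives} and the identity
\[
\frac1{a^{n+1}}=\frac{a^n(\lambda+1)^{2n+1}}{(z+a)^{2n+1}},
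\]
formula \eqref{moments} is now \eqref{coeff2}, and \eqref{truncated} is \eqref{main} with the remainder \eqref{remainder}.

Finally, we remove the assumption $a>\frac12$. When $a$ ranges over a compact subset of the sector $|\arg a|<\pi-\omega$, the denominators $1+te^{\pm i\omega}/a$ are bounded away from $0$ for all $t>0$. Also $\Gamma^\ast(te^{\pm i\omega})=\mathcal O(1+t^{-\frac12})$. Hence the right-hand side of \eqref{remainder} is analytic in this sector. The function $\Gamma(-a,\lambda a)$ is analytic for $|\arg a|<\pi$ \cite[\S8.2(ii)]{NIST}, so \eqref{main} holds throughout the sector by analytic continuation. This proves Theorem \ref{thm1}. \qed

\section{The series representation of the remainder}\label{section3}

Theorem \ref{thm2} follows by reversing the final summation in the proof given in \cite[Section 2]{Nemes2}. The hypothesis $\lambda<W(e^{-1})$ means that $\lambda+\log\lambda+1<0$, and so $\frac\pi2<\omega_k\le\omega$ for all $k$.

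For $\pm\Im s>0$ we have $s^{s-\frac12}(-s)^{-s-\frac12}=\pm ie^{\pm\pi is}/s$. The reflection formula $\Gamma(s)\Gamma(-s)=-\pi/(s\sin\pi s)$ can thus be written as $\Gamma^\ast(s)\Gamma^\ast(-s)=(1-e^{\pm2\pi is})^{-1}$. Expanding the right-hand side in a geometric series, we find from \eqref{kernel} that
\begin{equation}\label{series}
G(s)=\frac{\sqrt{2\pi}\,s^{-\frac12}}{\Gamma^\ast(-s)}\sum_{k=0}^\infty\exp\left(-\chi_kse^{\mp i\omega_k}\right).
\end{equation}
The factor $1/\Gamma^\ast(-s)$ is bounded for $\frac\pi2\le\pm\arg s\le\omega$, because it tends to $0$ at the origin and to $1$ at infinity.

By \eqref{remainder} and \eqref{rays}, for $|\arg a|<\pi-\omega$,
\[
R_N(a,\lambda)=\frac1{2\pi i\,a^{N+1}}\left(\int_0^{\infty e^{i\omega}}-\int_0^{\infty e^{-i\omega}}\right)\frac{(-s)^NG(s)}{1+s/a}\,ds .
\]
Insert \eqref{series} here. At $s=te^{\pm i\omega}$, the moduli of the resulting terms add up to
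\[
\mathcal O\left(\frac{t^{N-\frac12}e^{-\chi t}}{1-e^{-2\pi t\sin\omega}}\right),
\]
which is integrable over $t>0$ because $N\ge1$. We may therefore integrate term by term.

In the $k$th term, turn the ray from $\arg s=\pm\omega$ to $\arg s=\pm\omega_k$. The integrand decays exponentially in between, since $0\le\omega-\omega_k<\frac\pi2$. The pole $s=-a$ is not met, since the sectors swept out lie in $|\arg s|\le\omega$. Putting $s=te^{\pm i\omega_k}$ gives the series $S_\pm$ and proves Theorem \ref{thm2}. \qed

\end{document}
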